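\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{\mathrm i}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\bz}{\mathbf z}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\Rm}{\mathbf R_{\min}}
\numberwithin{equation}{section}

\begin{document}

\title{On virial estimates and radiation damping at large energy
for an NLS--ODE model and for the NLS with a potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
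\maketitle

\begin{abstract}
Cuccagna and Maeda proved scattering for radial solutions of small mass of a
Hamiltonian NLS--ODE model, assuming that the coupling function is radial and
satisfies the Fermi Golden Rule. We remove all symmetry assumptions, and we
require smallness only of the oscillator. For radial coupling functions we
also dispense with the Fermi Golden Rule, and obtain resolution into a standing
wave and a free wave. The same method proves selection of standing waves for
the defocusing cubic NLS on $\R^3$ with a potential having any number of
eigenvalues, for non-radial data of small mass and arbitrary energy, under the
hypotheses of the small energy theory. This was left open by those authors.
\end{abstract}

\section{Introduction}

Soliton resolution predicts that a typical solution of a nonlinear dispersive
equation eventually separates into solitons and radiation. If the linear flow
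has localized oscillations which do not continue to solitons, the nonlinearity
must remove them. This is \textit{radiation damping}, see Soffer and Weinstein
\cite{SW}, and it is understood mainly near a soliton or near the vacuum. For
large solutions of defocusing equations with a potential there are
decompositions into a free wave and a remainder, see Tao \cite{Tao} in high
dimension and Soffer and Stewart \cite{SS} in dimension one, but the remainder
is not identified as a soliton.

To study radiation damping at large energy, Cuccagna and Maeda \cite{CM17}
introduced the system
\begin{align}
\im\dot\xi&=-\Delta\xi+|\xi|^2\xi+|z|^2zG,\label{xi}\\
\im\dot z&=z+\tfrac12z^2(G|\xi)+|z|^2\overline{(G|\xi)}.\label{z}
\end{align}
Here $(\xi(t),z(t))\in H^1(\R^3,\C)\times\C$, the coupling $G$ is a Schwartz
function, $(f|g)=\int f\bar g\,dx$ and $\ip{f,g}=\Re(f|g)$. The mass and energy
\[
\mathbb M=\tfrac12\|\xi\|_{L^2}^2+|z|^2,\qquad
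\mathbb E=\tfrac12\|\nabla\xi\|_{L^2}^2+\tfrac14\|\xi\|_{L^4}^4+|z|^2
+\ip{|z|^2zG,\xi}
\]
are conserved, so solutions are global and bounded in $H^1\times\C$. The Fermi
Golden Rule for this system is the condition
\begin{equation}\label{FGR}
\int_{|y|=1}|\widehat G(y)|^2\,dS>0,\qquad
\widehat G(y)=\int e^{-\im x\cdot y}G(x)\,dx.
\end{equation}

\begin{definition}
A pair $(Q,\rho)\in H^1\times[0,\infty)$ is a \textit{standing wave} if
$e^{-\im\omega t}(Q,\rho)$ is a solution for some $\omega\in\R$. A solution
\textit{scatters forward to} $(Q,\rho)$ if there are $\varphi\in H^1$ and a real
function $\vartheta$ with
\[
\lim_{t\to+\infty}\Big(
\|\xi(t)-e^{\im\vartheta(t)}Q-e^{\im t\Delta}\varphi\|_{H^1}
+|z(t)-e^{\im\vartheta(t)}\rho|\Big)=0 .
\]
When $(Q,\rho)=(0,0)$ we say that it \textit{scatters forward}. The backward
notions are analogous.
\end{definition}

The main theorem of \cite{CM17} gives scattering when $G$ is radial and satisfies
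\eqref{FGR}, $\xi(0)$ is radial, and $\mathbb M$ is small. In our main result
the field $\xi$ is subject to no condition of symmetry or size, and each of
the two hypotheses on $G$ is used without the other.

\begin{theorem}\label{thm:main}
Let $G\in\mathcal S(\R^3,\C)$. In each of the two cases below there is
$\delta>0$ such that the conclusion holds for every $H^1\times\C$ solution of
\eqref{xi}--\eqref{z} which satisfies, for some $t_0$,
\begin{equation}\label{smallz}
|z(t)|\le\delta\quad\text{for all }t\ge t_0 .
\end{equation}
\begin{itemize}
\item[(a)] If \eqref{FGR} holds, the solution scatters forward and, with $C=C(G)$,
\begin{equation}\label{quant}
\int_{t_0}^\infty\big(|z|^6+\|\ip x^{-4}\xi\|_{H^1}^2\big)\,dt
\le C\sup_{t\ge t_0}\|\xi\|_{L^2}\big(\|\nabla\xi\|_{L^2}+|z|^3\big).
\end{equation}
\item[(b)] If $G$ is radial, the solution scatters forward to a standing wave,
possibly zero. Here \eqref{FGR} is not assumed, and $\delta$ depends only on an
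upper bound for $\|\ip x^{18}G\|_{L^\infty}$.
\end{itemize}
\end{theorem}

Either conservation law can be used to verify \eqref{smallz} from the data.

\begin{corollary}\label{cor}
In either case of Theorem \ref{thm:main}, and after decreasing $\delta$, the
scattering statement holds in both time directions if
\begin{itemize}
\item[(i)] $\mathbb M\le\delta^2$, with arbitrary energy; or
\item[(ii)] $\mathbb E<\delta^2/2$ and $|z(0)|<\delta$, with arbitrary mass.
\end{itemize}
If instead $\mathbb E<\delta^2/2$ and $|z(0)|\ge\delta$, then $|z(t)|>\delta$ for
all $t$. For $G\ne0$, solutions of this last kind exist at every energy in
$(0,\delta^2/2)$.
\end{corollary}

Thus, under \eqref{FGR}, we know exactly which solutions of energy below
$\delta^2/2$ scatter. The last assertion, which is elementary, answers in the
negative the question in \cite{CM17} of whether positive energy implies
scattering.

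\begin{remark}
Nonzero standing waves do occur in (b). Fix a real radial $q\in C_c^\infty$,
$q\neq0$. For small $s>0$ put $G=(\Delta+\omega)q-s^3q^3$, where $\omega$ solves
the linear equation $\omega=1+\frac32s^2\ip{G,q}$. Then $(s^{3/2}q,s^{1/2})$ is
a standing wave. As $s\to0$ its mass tends to zero, while
$\|\ip x^{18}G\|_{L^\infty}$ stays bounded, so that $\delta$ can be kept fixed.
We do not treat non-radial $G$ violating \eqref{FGR}, nor the asymptotics of
solutions violating \eqref{smallz}.
\end{remark}

The problem behind the model is the equation
\begin{equation}\label{NLS}
\im\dot u=Hu+|u|^2u,\qquad H=-\Delta+V,\qquad u(0)\in H^1(\R^3,\C).
\end{equation}
When $H$ has one eigenvalue, Gustafson, Nakanishi and Tsai \cite{GNT} showed
that $H^1$ small solutions split into a ground state and a free wave.
Nakanishi \cite{N} extended this to small mass and arbitrary energy in the
radial case. Masaki, Murphy and Segata \cite{MMS} studied non-radial solutions,
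again with one eigenvalue. Their defocusing result, Theorem 1.1(ii) in the arXiv
version, is conditional on a conjecture about the absence of excited solitons.
For an arbitrary number of eigenvalues, Cuccagna and Maeda
\cite{CM15,CM21,CM22} proved that $H^1$ small solutions select a single standing
wave. In \cite{CM17} they pose as an open problem the extension to solutions
which are small only in $L^2$. We solve it under the hypotheses of \cite{CM21},
allowing also $N=1$:
\begin{itemize}
\item[(H1)] $V\in\mathcal S(\R^3,\R)$, and $H$ has no eigenvalue or resonance at $0$.
\item[(H2)] The eigenvalues $\omega_1<\dots<\omega_N<0$ of $H$, $N\ge1$, are
simple and linearly independent over $\mathbb Z$.
\item[(H3)] The Fermi Golden Rule \eqref{FGR2} below holds. This is void if $N=1$.
\end{itemize}
Let $Q_{j,\rho}$, for small $\rho\ge0$, be the standing wave profiles bifurcating
from $\omega_j$, with $Q_{j,0}=0$; see Section \ref{sec:prof}.

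\begin{theorem}\label{thm:NLS}
Assume (H1)--(H3). There is $\delta>0$ such that, if an $H^1$ solution of
\eqref{NLS} satisfies, for some $t_0$,
\begin{equation}\label{smallu}
\|\ip x^{-4}u(t)\|_{L^2}\le\delta\quad\text{for all }t\ge t_0,
\end{equation}
then there are $j$, $\rho\ge0$, $\varphi\in H^1$ and a real function $\vartheta$ with
\[
\lim_{t\to+\infty}
\|u(t)-e^{\im\vartheta(t)}Q_{j,\rho}-e^{\im t\Delta}\varphi\|_{H^1}=0 .
\]
In particular this holds for every $u(0)\in H^1$ with $\|u(0)\|_{L^2}\le\delta$.
\end{theorem}

For $N=1$ and potentials satisfying (H1), this makes the defocusing statement of
\cite{MMS} unconditional. The papers \cite{N,MMS} also cover rougher potentials
and the focusing sign, which we do not consider.

Let us describe the proof. The arguments of \cite{N,CM17,MMS} go through profile
decompositions and a minimal non-scattering solution. We prove an a priori
estimate instead. A virial inequality at a large scale $R$ bounds a local norm
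$X$ of the radiation by the size $Z$ of the resonant forcing, in $L^2$ of time.
Testing the equation against a truncated generalized eigenfunction bounds $Z$
by a small multiple of $X$.

This scheme comes from the one-dimensional theory of small perturbations of
kinks and solitons. The virial method is due to Kowalczyk, Martel and Mu\~noz
\cite{KMM}, the eigenfunction functional is modelled on that of Kowalczyk and
Martel \cite{KM}, and virial and smoothing estimates are combined by Cuccagna
and Maeda in \cite{CM24a,CM24b}. Our point is that, in dimension three and with
the defocusing sign, the scheme closes for large solutions. We include in $X$
the positive quartic term of the virial identity. It controls every error
produced by the cubic term, and the $H^1$ norm then appears only in boundary
terms. A logarithmic cutoff makes the truncation errors small. Once the forcing
is known to be square integrable in time, scattering follows from the
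interaction Morawetz argument of \cite{CKSTT}. The $L^4$ in time estimates,
which were the obstruction to treating several eigenvalues in \cite{CM17}, are
not needed. For Theorem \ref{thm:main}(b) we first subtract an approximate
standing wave, in the spirit of the refined profiles of \cite{CM21}, whose error
is a scalar multiple of one fixed function.

Section \ref{sec:not} contains notation and elementary inequalities, and
Section \ref{sec:vir} the two basic estimates. The profiles are introduced in
Section \ref{sec:prof}. We obtain the a priori bounds in Section \ref{sec:L2}
and deduce the theorems in Section \ref{sec:scat}.

\section{Notation and preliminary results}\label{sec:not}

\begin{itemize}
\item $\ip x=\sqrt{1+|x|^2}$, $\|f\|_{L^{2,\sigma}}=\|\ip x^\sigma f\|_{L^2}$,
$B_R=\{|x|<R\}$, and $L^p\mathbb X(I)=L^p(I,\mathbb X)$. The letter $D$ denotes
the real differential.
\item $\Sigma$ is the Banach space of Lipschitz functions with finite norm
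$\|\ip x^6(|f|+|\nabla f|)\|_{L^\infty}$. It embeds in $L^{2,4}$ and in every
$W^{1,p}$, $p\ge1$.
\item $R\ge3$ is a large parameter, $\varepsilon=(\log R)^{-1/3}$, and
$\delta\in(0,1)$ is small.
\item Constants $C$, and those implicit in $\lesssim$ and $O(\cdot)$, do not
depend on $R$, $\delta$, the solution or the time interval. Constants $C_R$ may
depend also on $R$.
\item $\mu$ stands for any quantity $C\varepsilon+C_R\delta^{1/2}$. It is as
small as we wish if first $R$ is taken large and then $\delta$ small.
\end{itemize}

By the standard Cauchy theory \cite{Caz}, the functions $\xi$ and $u$ are in
$C(\R,H^1)\cap C^1(\R,H^{-1})\cap L^{8/3}_{loc}(\R,W^{1,4})$, and they are
bounded in $H^1$. Besides the Strichartz estimates for $e^{\im t\Delta}$, we use
the endpoint estimate for $H$, which follows under (H1) from \cite{JSS,KT}: if
$P_c$ is the projection on the continuous spectrum, $y=P_cy$ and
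$\im\dot y=Hy+P_cf$ on $I\ni t_0$, then
\begin{equation}\label{stz}
\|y\|_{L^2L^6(I)}\lesssim\|y(t_0)\|_{L^2}+\|f\|_{L^2L^{6/5}(I)} .
\end{equation}

Put $w=\ip{x/R}^{-1}$. For $\eta\in H^1$ define $X=X(\eta)\ge0$ by
\[
X^2=\int\big(w^3|\nabla\eta|^2+R^{-2}w^7|\eta|^2+w|\eta|^4\big)\,dx .
\]
Fix a smooth $\chi_0:\R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on
$[1,\infty)$, and set $\chi(x)=\chi_0(\log|x|/\log R)$. Then $\chi$ vanishes
outside $B_R$ and
\begin{equation}\label{tail}
0\le1-\chi\le R^{-1/2}|x|\lesssim\varepsilon\ip x .
\end{equation}

\begin{lemma}
For every $\eta\in H^1$,
\begin{gather}
\|\nabla\eta\|_{L^{2,-3}}+\|\eta\|_{L^{2,-4}}+\||\eta|^2\|_{L^{2,-1}}
\lesssim X,\label{X1}\\
\|\nabla\eta\|_{L^2(B_R)}+\|\eta\|_{L^6(B_R)}+R^{-1}\|\eta\|_{L^2(B_R)}
+\|\eta\|_{L^4(B_R)}^2\lesssim X,\label{X2}\\
\|\nabla(\chi\eta)\|_{L^2}\lesssim X,\qquad
\|[\Delta,\chi]\eta\|_{L^{6/5}}\lesssim\varepsilon X .\label{X3}
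\end{gather}
\end{lemma}

\begin{proof}
Since $|\nabla w|\le R^{-1}w^2$, we have $\|\nabla(w^3\eta)\|_{L^2}\lesssim X$. The
Sobolev and Hardy inequalities give
$\|w^3\eta\|_{L^6}+\||x|^{-1}w^3\eta\|_{L^2}\lesssim X$. Now \eqref{X1} follows from
$w\ge\ip x^{-1}$, and \eqref{X2} from $w\ge2^{-1/2}$ on $B_R$.

The derivatives of $\chi$ are supported in $\sqrt R\le|x|\le R$, where
$|x||\nabla\chi|+|x|^2|\Delta\chi|\lesssim(\log R)^{-1}$. Hence
$\|\nabla\chi\|_{L^3}+\|\Delta\chi\|_{L^{3/2}}\lesssim\varepsilon$. Since
$[\Delta,\chi]\eta=2\nabla\chi\cdot\nabla\eta+\eta\Delta\chi$, H\"older's inequality and
\eqref{X2} give \eqref{X3}.
\end{proof}

\begin{lemma}\label{lem:N}
Let $\mathcal N(\Phi,\eta)=|\Phi+\eta|^2(\Phi+\eta)-|\Phi|^2\Phi-|\eta|^2\eta$. If
$\|\Phi\|_\Sigma\le1$, then
\[
\|\mathcal N(\Phi,\eta)\|_{L^{2,4}}\lesssim\|\Phi\|_\Sigma X,\qquad
\|\mathcal N(\Phi,\eta)\|_{W^{1,6/5}}\lesssim(1+\|\eta\|_{L^3})X .
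\]
\end{lemma}

\begin{proof}
Combine \eqref{X1} and H\"older's inequality with the pointwise bounds
\begin{gather*}
|\mathcal N|\lesssim\|\Phi\|_\Sigma\big(\ip x^{-12}|\eta|+\ip x^{-6}|\eta|^2\big),\\
|\mathcal N|+|\nabla\mathcal N|\lesssim
\big(\ip x^{-6}+|\eta|\big)\ip x^{-6}\big(|\eta|+|\nabla\eta|\big).\qedhere
\end{gather*}
\end{proof}

\section{Virial estimates}\label{sec:vir}

In this section $H=-\Delta+V$ with $V$ any real Schwartz function, possibly zero,
and $\eta\in C(I,H^1)\cap C^1(I,H^{-1})$ solves
\begin{equation}\label{forced}
\im\dot\eta=H\eta+|\eta|^2\eta+F,\qquad F\in C(I,L^{2,4}),
\end{equation}
on a compact interval $I$. Nothing is assumed to be small.

Let $a$ be real and smooth, with bounded derivatives of orders $1$ to $4$. Set
\[
\mathcal I_a=\tfrac12\int\nabla a\cdot\Im(\bar\eta\nabla\eta)\,dx,\qquad
S_a=\nabla a\cdot\nabla+\tfrac12\Delta a .
\]
We have the classical Morawetz identity, compare \cite{LS},
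\begin{equation}\label{mor}
\dot{\mathcal I}_a=\int\Big(\nabla\bar\eta\cdot D^2a\,\nabla\eta
-\tfrac14\Delta^2a\,|\eta|^2+\tfrac14\Delta a\,|\eta|^4\Big)dx
+\ip{V\eta+F,S_a\eta}.
\end{equation}
It results from $\dot{\mathcal I}_a=\ip{\im\dot\eta,S_a\eta}$ and integration by
parts. Mollification in $x$ justifies the computation, because
$\im\dot\eta+\Delta\eta\in C(I,L^2)$ and $S_a:H^1\to L^2$ is bounded.

\begin{lemma}[Virial inequality]\label{lem:vir}
With $K=\sup_I\|\eta\|_{L^2}\|\nabla\eta\|_{L^2}$,
\[
\|X\|_{L^2(I)}^2\lesssim RK+\|V\eta+F\|_{L^2L^{2,4}(I)}^2 .
\]
\end{lemma}

\begin{proof}
Take $a=R^2\ip{x/R}$. Then
\[
\nabla a=wx,\qquad D^2a\ge w^3\,\mathrm{Id},\qquad\Delta a=2w+w^3,\qquad
\Delta^2a=-15R^{-2}w^7 .
\]
Thus $|\mathcal I_a|\le RK/2$, and the integral in \eqref{mor} is at least $X^2/2$.
Moreover $|S_a\eta|\le|x||\nabla\eta|+\frac32|\eta|$, so
$\|S_a\eta\|_{L^{2,-4}}\lesssim X$ by \eqref{X1}. Therefore
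$\dot{\mathcal I}_a\ge\frac14X^2-C\|V\eta+F\|_{L^{2,4}}^2$, and we integrate over $I$.
\end{proof}

It is essential that no factor $R$ multiplies the last term in Lemma
\ref{lem:vir}. For the second estimate, note that $v=\chi\eta$ solves
\begin{equation}\label{v}
\im\dot v=Hv+[\Delta,\chi]\eta+\chi|\eta|^2\eta+\chi F .
\end{equation}

\begin{lemma}\label{lem:test}
Let $\Psi\in C^1(I,L^2_{loc})\cap C(I,H^2_{loc})$ satisfy
$|\Psi(t,x)|\le A(t)\ip x^{-1}$. Then
\[
\Big|\frac d{dt}\ip{\im\chi\eta,\Psi}-\ip{F,\Psi}\Big|
\lesssim\varepsilon A\big(X+\|F\|_{L^{2,4}}\big)+AX^{3/2}
+RX\|\im\dot\Psi-H\Psi\|_{L^2(B_R)} .
\]
\end{lemma}

\begin{proof}
By \eqref{v}, the expression inside the absolute value equals
\[
\ip{[\Delta,\chi]\eta,\Psi}+\ip{(\chi-1)F,\Psi}+\ip{\chi|\eta|^2\eta,\Psi}
+\ip{\chi\eta,H\Psi-\im\dot\Psi}.
\]
We have $\|\Psi\|_{L^4}+\|\Psi\|_{L^6}\lesssim A$. The first term is
$O(\varepsilon AX)$ by \eqref{X3}. The second is $O(\varepsilon A\|F\|_{L^1})$ by
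\eqref{tail}, and $L^{2,4}\subset L^1$. The third is at most
$\|\eta\|_{L^4(B_R)}^3\|\Psi\|_{L^4}\lesssim AX^{3/2}$. For the fourth we use
$\|\chi\eta\|_{L^2}\lesssim RX$.
\end{proof}

In both applications there will be a function $Z(t)\ge0$ such that, with $Y=X+Z$,
\begin{equation}\label{cond}
A\lesssim Z\lesssim\delta^3,\qquad\|F\|_{L^{2,4}}\lesssim Y,\qquad
\|\im\dot\Psi-H\Psi\|_{L^2(B_R)}\le C_R\delta Y .
\end{equation}
Since $ZX^{3/2}\le Z^{1/2}Y^2$, Lemma \ref{lem:test} then gives
\begin{equation}\label{test}
\Big|\frac d{dt}\ip{\im\chi\eta,\Psi}-\ip{F,\Psi}\Big|\le\mu Y^2 .
\end{equation}

\section{Refined profiles}\label{sec:prof}

The following proposition lets us treat the two cases of Theorem \ref{thm:main}
together.

\begin{proposition}\label{prop:prof}
In each case of Theorem \ref{thm:main} there are $s_0>0$, $g\in\mathcal S$ and a
$C^1$ map
\[
[0,s_0]\ni s\mapsto(q_s,\omega_s,\gamma_s,\psi_s)\in
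\Sigma\times\R\times\C\times H^2_{loc}
\]
such that
\begin{gather}
(-\Delta-\omega_s)q_s+s^3|q_s|^2q_s+G=\gamma_sg,\qquad
\omega_s=1+\tfrac32s^2\ip{G,q_s},\label{prof}\\
-\Delta\psi_s=\omega_s\psi_s,\qquad(g|\psi_s)=1,\qquad
\ip x|\psi_s|+|\partial_s\psi_s|\lesssim1 .\label{psi}
\end{gather}
In case (a), $q_s=0$ and $\gamma_s=1$. In case (b), $g=e^{-|x|^2}$, and $s_0$ and
all the bounds depend only on an upper bound for $\|\ip x^{18}G\|_{L^\infty}$.
\end{proposition}

\begin{proof}
In case (a) take $q_s=0$, $\omega_s=\gamma_s=1$, $g=G$ and
\[
\psi_s(x)=\frac1\Gamma\int_{|y|=1}e^{\im x\cdot y}\widehat G(y)\,dS
=\frac{4\pi}\Gamma\int\frac{\sin|x-x'|}{|x-x'|}G(x')\,dx',
\]
where $\Gamma$ is the integral in \eqref{FGR}. The first expression gives the two
identities in \eqref{psi}, and the second gives the decay.

In case (b) let $E$ be the space of continuous radial functions with finite norm
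$\|\ip x^{18}h\|_{L^\infty}$. The Fourier transform of $h\in E$ on $|y|=k$ is
$\widehat h(k)=\frac{4\pi}k\int_0^\infty\sin(kr)h(r)r\,dr$, and
$\widehat g(k)=\pi^{3/2}e^{-k^2/4}>0$. For $|k-1|\le\frac12$ put
$\ell_k(h)=\widehat h(k)/\widehat g(k)$ and
\[
f(k,r)=\frac1k\int_r^\infty\sin(k(r-r'))\,\big(h-\ell_k(h)g\big)(r')\,r'\,dr' .
\]
The choice of $\ell_k$ gives $f(k,0)=0$. Differentiation gives
$(-\partial_r^2-k^2)f=r(h-\ell_k(h)g)$ and
\[
|\partial_k^j\partial_r^lf|\lesssim\ip r^{-14}\|h\|_E,\qquad0\le j,l\le2 .
\]
Define, with $r=|x|$,
\[
T_kh(x)=\frac{f(k,r)}r=\int_0^1(\partial_rf)(k,\tau r)\,d\tau .
\]
Using the first expression for $r\ge1$ and the second for $r\le1$, we see that
$T_k$, $\partial_kT_k$ and $\partial_k^2T_k$ are uniformly bounded from $E$ to the
radial subspace $\Sigma_{rad}$. So $T_k$ is $C^1$ in $k$ in operator norm, and
\begin{equation}\label{Tk}
(-\Delta-k^2)T_kh=h-\ell_k(h)g .
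\end{equation}

The map $q\mapsto|q|^2q$ is smooth from $\Sigma_{rad}$ to $E$. On the set of
$(\tilde q,k)\in\Sigma_{rad}\times\R$ with $\|\tilde q\|_\Sigma\le1$ and
$|k-1|\le\frac12$, consider
\[
(\tilde q,k)\mapsto\Big(-s^3T_k(|q|^2q),\
\big(1+\tfrac32s^2\ip{G,q}\big)^{1/2}\Big),\qquad q=\tilde q-T_kG .
\]
For small $|s|$ this map is $C^1$ in $(\tilde q,k,s)$. Its value is
$(0,1)+O(s^2)$, its differential in $(\tilde q,k)$ is $O(s^2)$, and its derivative
in $s$ is $O(s)$, with constants depending only on a bound for $\|G\|_E$. For
$|s|\le s_0$ it is therefore a contraction, and its fixed point is $C^1$ in $s$
with bounded derivative. The resulting $(q_s,k_s)$ satisfy
$q_s=-T_{k_s}(G+s^3|q_s|^2q_s)$. We set
\[
\omega_s=k_s^2,\qquad\gamma_s=\ell_{k_s}(G+s^3|q_s|^2q_s),\qquad
\psi_s=\frac{\sin(k_s|x|)}{\widehat g(k_s)\,k_s|x|} .
\]
Then \eqref{prof} follows from \eqref{Tk}, and \eqref{psi} from the formula for
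$\psi_s$.
\end{proof}

For \eqref{NLS} we quote the corresponding construction. Let $\phi_j\in\mathcal S$
be real normalized eigenfunctions, $H\phi_j=\omega_j\phi_j$, and let $\be_j$ be the
standard basis vectors. For $\bm\in\mathbb Z^N$ and $\bz\in\C^N$ write
\[
\lambda_\bm=\sum_jm_j\omega_j,\qquad
\bz^\bm=\prod_{m_j\ge0}z_j^{m_j}\prod_{m_j<0}\bar z_j^{\,-m_j}.
\]
Let $\mathbf R=\{\bm:\sum_jm_j=1,\ \lambda_\bm>0\}$. Let $\Rm$ consist of those
$\bm\in\mathbf R$ for which no $\bn\in\mathbf R$ has $|n_j|\le|m_j|$ for all $j$
with at least one strict inequality.

\begin{proposition}[Cuccagna--Maeda]\label{prop:CM}
Assume (H1)--(H2). The set $\Rm$ is finite. There are $G_\bm\in\mathcal S$, for
$\bm\in\Rm$, and smooth maps
$\bz\mapsto(\phi(\bz),\mathcal R(\bz),\varpi(\bz))\in\Sigma\times\Sigma\times\R^N$,
defined near $0\in\C^N$, such that
\begin{gather*}
\phi(e^{\im\vartheta}\bz)=e^{\im\vartheta}\phi(\bz),\qquad
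D\phi(0)\bz=\sum_jz_j\phi_j,\\
\varpi_j(\bz)=\omega_j+O(|\bz|^2),\qquad
\|\mathcal R(\bz)\|_\Sigma\lesssim|\bz|^2\sum_{\bm\in\Rm}|\bz^\bm|,
\end{gather*}
and, with $\varpi\bz=(\varpi_j(\bz)z_j)_j$,
\begin{equation}\label{rp}
\im D\phi(\bz)(-\im\varpi\bz)=H\phi(\bz)+|\phi(\bz)|^2\phi(\bz)
-\sum_{\bm\in\Rm}\bz^\bm G_\bm-\mathcal R(\bz).
\end{equation}
\end{proposition}

For $N\ge2$ this is contained in the Refined Profile proposition of
\cite[Section 1]{CM21}, which is stated in exponentially weighted Sobolev spaces
of any order. The $G_\bm$ are given there by an explicit recursion. For $N=1$ the
set $\Rm$ is empty, and the statement is the bifurcation of ground states
\cite[Proposition 1.1]{CM15}. Hypothesis (H3) is
\begin{equation}\label{FGR2}
\int_{|y|^2=\lambda_\bm}|\mathcal F_HG_\bm(y)|^2\,dS>0
\quad\text{for all }\bm\in\Rm,
\end{equation}
where $\mathcal F_H$ is the distorted Fourier transform of $H$.

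Since $\phi$ is odd, $D\phi(\bz)-D\phi(0)=O(|\bz|^2)$. Every $\bm\in\mathbf R$ has
both a positive and a negative entry, so $\sum_j|m_j|\ge3$ and $\bz^\bm$ vanishes
on the coordinate axes. By \eqref{rp}, $Q_{j,\rho}=\phi(\rho\be_j)$ is a standing
wave profile.

\begin{lemma}\label{lem:psi}
Assume (H1)--(H3). For each $\bm\in\Rm$ there is $\psi_\bm\in H^2_{loc}$ with
\[
H\psi_\bm=\lambda_\bm\psi_\bm,\quad|\psi_\bm|\lesssim\ip x^{-1},\quad
(G_\bm|\psi_\bm)=1,\quad(\phi_j|\psi_\bm)=0\ \text{ for all }j.
\]
\end{lemma}

\begin{proof}
By the limiting absorption principle \cite{Ag}, the functions
$h_\pm=(H-\lambda_\bm\mp\im0)^{-1}G_\bm$ lie in $L^{2,-1}\cap H^2_{loc}$ and satisfy
\[
h_\pm=\frac{e^{\pm\im\sqrt{\lambda_\bm}|\cdot|}}{4\pi|\cdot|}*(G_\bm-Vh_\pm).
\]
As $G_\bm-Vh_\pm\in L^{2,4}$, the Cauchy--Schwarz inequality gives
$|h_\pm|\lesssim\ip x^{-1}$. By Stone's formula, $(G_\bm|h_+-h_-)$ is a nonzero
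multiple of the integral in \eqref{FGR2}. A suitable multiple of $h_+-h_-$ thus has
the first three properties. The last follows from $\omega_j\ne\lambda_\bm$.
\end{proof}

\section{$L^2$ in time estimates}\label{sec:L2}

Throughout this section $I=[t_0,t_1]$ with $t_1<\infty$ arbitrary. The norms over
$I$ which we absorb are finite by continuity.

\subsection{The NLS--ODE model}

Assume \eqref{smallz} with $\delta^2\le s_0$, and take $V=0$. With $s=|z|^2$ define
\[
\Phi(z)=|z|^2z\,q_s,\qquad\zeta(z)=|z|^2z\,\gamma_s,\qquad\Psi(z)=\zeta(z)\psi_s .
\]
These maps are $C^1$, they commute with multiplication by $e^{\im\vartheta}$, and
\begin{equation}\label{DPhi}
\|D\Phi(z)\|_{\C\to\Sigma}+\|D\Psi(z)\|_{\C\to L^\infty}\lesssim|z|^2 .
\end{equation}
Along the solution put
\[
\eta=\xi-\Phi(z),\qquad\Theta=\dot z+\im\omega_sz,\qquad Z=|\zeta(z)|,\qquad
Y=X(\eta)+Z .
\]
Gauge covariance gives $D\Phi(z)(\im z)=\im\Phi(z)$, and likewise for $\Psi$. Hence
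\begin{equation}\label{gauge}
\im\partial_t\Phi=\omega_s\Phi+\im D\Phi(z)\Theta,\qquad
\im\partial_t\Psi=\omega_s\Psi+\im D\Psi(z)\Theta .
\end{equation}
By \eqref{xi} and \eqref{prof}, $\eta$ solves \eqref{forced} with
\begin{equation}\label{F1}
F=\zeta g+F',\qquad F'=\mathcal N(\Phi,\eta)-\im D\Phi(z)\Theta .
\end{equation}
By \eqref{z} and the formula for $\omega_s$,
\begin{equation}\label{Theta}
\im\Theta=-\tfrac\im2s^2z\Im(G|q_s)+\tfrac12z^2(G|\eta)+|z|^2\overline{(G|\eta)} .
\end{equation}
Pairing \eqref{prof} with $q_s$ and taking imaginary parts, we find
\begin{equation}\label{ImG}
\Im(G|q_s)=\Im\big(\gamma_s(g|q_s)\big)=O(|\gamma_s|).
\end{equation}
From these formulas, \eqref{X1} and Lemma \ref{lem:N} we obtain
\begin{equation}\label{F2}
|\Theta|\lesssim\delta^2Y,\qquad\|F'\|_{L^{2,4}}\lesssim\delta Y,\qquad
\|F\|_{W^{1,6/5}}\lesssim(1+\|\eta\|_{L^3})Y .
\end{equation}

\begin{proposition}\label{prop:model}
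If $R$ is large and then $\delta$ is small, both independently of the solution,
\[
\int_{t_0}^\infty Y^2\,dt\le
C_R\sup_{t\ge t_0}\|\eta\|_{L^2}\big(\|\nabla\eta\|_{L^2}+Z\big)<\infty .
\]
\end{proposition}

\begin{proof}
By \eqref{psi} and \eqref{gauge}, $\im\dot\Psi+\Delta\Psi=\im D\Psi(z)\Theta$. So
\eqref{cond} follows from \eqref{DPhi} and \eqref{F2}. Since $(g|\psi_s)=1$, we have
$\ip{F,\Psi}=Z^2+O(\delta Y^2)$. Also
$|\ip{\im\chi\eta,\Psi}|\le C_R\|\eta\|_{L^2}Z$. Integrating \eqref{test} gives
\[
\|Z\|_{L^2(I)}^2\le C_R\sup_I\|\eta\|_{L^2}Z+\mu\|Y\|_{L^2(I)}^2 .
\]
On the other hand, Lemma \ref{lem:vir} with \eqref{F1} and \eqref{F2} gives
\[
\|X\|_{L^2(I)}^2\lesssim RK+\|Z\|_{L^2(I)}^2+\delta^2\|Y\|_{L^2(I)}^2 .
\]
Substituting the first inequality in the second and adding,
\[
\|Y\|_{L^2(I)}^2\le C_R\Big(K+\sup_I\|\eta\|_{L^2}Z\Big)+\mu\|Y\|_{L^2(I)}^2 .
\]
Choose $R$ and then $\delta$ so that this $\mu$ is at most $\frac12$, absorb the last
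term, and let $t_1\to\infty$.
\end{proof}

\subsection{The NLS with a potential}

Assume (H1)--(H3) and \eqref{smallu}, so that $|(u|\phi_j)|\lesssim\delta$ for
$t\ge t_0$. The differential at $0$ of $\bz\mapsto((\phi(\bz)|\phi_j))_j$ is the
identity. The inverse function theorem provides a $C^1$ function $\bz(t)$ with
\[
u=\phi(\bz)+\eta,\qquad P_c\eta=\eta,\qquad|\bz|+\|\eta\|_{L^{2,-4}}\lesssim\delta .
\]
In particular $\|\eta\|_{L^2(B_R)}\le C_R\delta$, and $\eta$ is bounded in $H^1$. Set
\[
\Theta=\dot\bz+\im\varpi\bz,\qquad Z=\sum_{\bm\in\Rm}|\bz^\bm|,\qquad Y=X(\eta)+Z .
\]
By \eqref{rp}, $\eta$ solves \eqref{forced} with
\[
F=\sum_{\bm\in\Rm}\bz^\bm G_\bm+\mathcal R(\bz)+\mathcal N(\phi(\bz),\eta)
-\im D\phi(\bz)\Theta .
\]
Pairing \eqref{forced} with $\phi_j$, we get
\[
|(F|\phi_j)|=|(|\eta|^2\eta|\phi_j)|
\lesssim\|\eta\|_{L^{2,-4}}\||\eta|^2\|_{L^{2,-1}}\lesssim\delta X .
\]
Since $(D\phi(\bz)\Theta|\phi_j)=\Theta_j+O(\delta^2|\Theta|)$, this and Lemma
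\ref{lem:N} yield
\begin{equation}\label{F3}
|\Theta|+\|F\|_{L^{2,4}}\lesssim Z+\delta X,\qquad
\|F\|_{W^{1,6/5}}\lesssim(1+\|\eta\|_{L^3})Y,
\end{equation}
and then
\begin{equation}\label{F4}
\Big\|F-\sum_{\bm\in\Rm}\bz^\bm G_\bm+\im\sum_j\Theta_j\phi_j\Big\|_{L^{2,4}}
\lesssim\delta Y .
\end{equation}

We must now estimate the term $V\eta$ in Lemma \ref{lem:vir}. The cubic term in
\eqref{v} is small compared with $X$ in $L^1$, whereas \eqref{stz} requires
$L^{6/5}$. We bridge the gap by regularizing.

\begin{lemma}[Smoothing estimate]\label{lem:smooth}
We have
\[
\|V\eta\|_{L^2L^{2,4}(I)}\le C_R\delta+C\|Z\|_{L^2(I)}+\mu\|X\|_{L^2(I)} .
\]
\end{lemma}

\begin{proof}
Let $J_0=(1-\delta\Delta)^{-1}$, which is convolution with
$e^{-|x|/\sqrt\delta}/(4\pi\delta|x|)$. This kernel has $L^1$ norm $1$ and $L^{6/5}$
norm $C\delta^{-1/4}$. For $\delta\|V\|_{L^\infty}\le\frac12$ put
\[
J=(1+\delta H)^{-1}=(1+\delta J_0V)^{-1}J_0 .
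\]
The factor $(1+\delta J_0V)^{-1}$ has norm at most $2$ on each $L^p$. Hence
\[
\|J\|_{L^p\to L^p}\le2,\qquad\|J\|_{L^1\to L^{6/5}}\lesssim\delta^{-1/4},\qquad
\|J\|_{H^{-1}\to L^2}\lesssim\delta^{-1/2}.
\]
With $v=\chi\eta$ and $y=P_cJv$, decompose
\[
\eta=(1-\chi)\eta+\delta JHv+J(1-P_c)v+y .
\]
By \eqref{tail} and \eqref{X1}, $\|V(1-\chi)\eta\|_{L^{2,4}}\lesssim\varepsilon X$. In
the same way $(v|\phi_j)=((\chi-1)\eta|\phi_j)=O(\varepsilon X)$, so that
$\|J(1-P_c)v\|_{L^2}\lesssim\varepsilon X$. By \eqref{X3},
\[
\|Hv\|_{H^{-1}}\le\|\nabla v\|_{L^2}+\|V\|_{L^3}\|v\|_{L^6}\lesssim X,
\]
so that $\|\delta JHv\|_{L^2}\lesssim\delta^{1/2}X$. Altogether,
\begin{equation}\label{Veta}
\|V\eta\|_{L^{2,4}}\le\mu X+C\|y\|_{L^6}.
\end{equation}

By \eqref{v}, $\im\dot y=Hy+P_cf$ with
$f=J([\Delta,\chi]\eta+\chi|\eta|^2\eta+\chi F)$. We have
\[
\|\chi|\eta|^2\eta\|_{L^1}\le\|\eta\|_{L^2(B_R)}\|\eta\|_{L^4(B_R)}^2\le C_R\delta X .
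\]
Together with \eqref{X3} and \eqref{F3}, this gives
$\|f\|_{L^{6/5}}\le(C\varepsilon+C_R\delta^{3/4})X+CZ$. Finally
$\|y(t_0)\|_{L^2}\le C_R\delta$. The lemma follows from \eqref{stz} and \eqref{Veta}.
\end{proof}

\begin{lemma}[Fermi Golden Rule estimate]\label{lem:fgr}
We have $\|Z\|_{L^2(I)}^2\le C_R\delta^4+\mu\|Y\|_{L^2(I)}^2$.
\end{lemma}

\begin{proof}
Let $\bm\in\Rm$. The monomial $\bz^\bm$ has degree at least $3$, so \eqref{F3} gives
\begin{equation}\label{zm}
\Big|\frac d{dt}\bz^\bm+\im\lambda_\bm\bz^\bm\Big|
\lesssim|\bz|^2\big(|\bz^\bm|+|\Theta|\big)\lesssim\delta^2Y .
\end{equation}
Thus $\Psi=\bz^\bm\psi_\bm$ satisfies \eqref{cond}. By \eqref{test}, \eqref{F4} and
Lemma \ref{lem:psi},
\[
\frac d{dt}\ip{\im\chi\eta,\bz^\bm\psi_\bm}=|\bz^\bm|^2
+\sum_{\bn\in\Rm\setminus\{\bm\}}
\Re\big(\bz^\bn\overline{\bz^\bm}\,(G_\bn|\psi_\bm)\big)+O(\mu Y^2).
\]
For $\bn\ne\bm$ we have $\lambda_\bn\ne\lambda_\bm$ by (H2), and \eqref{zm} gives
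\[
\bz^\bn\overline{\bz^\bm}
=\frac{\im}{\lambda_\bn-\lambda_\bm}\frac d{dt}\big(\bz^\bn\overline{\bz^\bm}\big)
+O(\delta^2Y^2).
\]
Integrate over $I$ and sum over $\bm$. The boundary terms are bounded using
$|\ip{\im\chi\eta,\bz^\bm\psi_\bm}|\le C_R\delta^4$ and
$|\bz^\bn\overline{\bz^\bm}|\lesssim\delta^6$.
\end{proof}

\begin{proposition}\label{prop:NLS}
If $R$ is large and then $\delta$ is small, both independently of the solution,
\[
\int_{t_0}^\infty Y^2\,dt\le
C_R\Big(\delta^2+\sup_{t\ge t_0}\|\eta\|_{L^2}\|\nabla\eta\|_{L^2}\Big)<\infty .
\]
\end{proposition}

\begin{proof}
We may assume that the $\mu$ of Lemma \ref{lem:smooth} is at most $1$. Lemmas
\ref{lem:vir} and \ref{lem:smooth} and \eqref{F3} give
\[
\|X\|_{L^2(I)}^2\le C_R(K+\delta^2)+C\|Z\|_{L^2(I)}^2+\mu\|X\|_{L^2(I)}^2 .
\]
With Lemma \ref{lem:fgr} we get
$\|Y\|_{L^2(I)}^2\le C_R(K+\delta^2)+\mu\|Y\|_{L^2(I)}^2$. Make this $\mu$ at most
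$\frac12$ and let $t_1\to\infty$.
\end{proof}

\section{Scattering}\label{sec:scat}

From now on $R$ is fixed, and constants may depend on the solution.

\begin{lemma}\label{lem:scat}
Let $\eta$ solve \eqref{forced} on $[t_0,\infty)$. Suppose that $\eta$ is bounded in
$H^1$, that it belongs to $L^{8/3}W^{1,4}$ on bounded intervals, and that
\[
X+\|F\|_{L^{2,4}}+\|F\|_{W^{1,6/5}}\in L^2(t_0,\infty).
\]
Then $\|\eta(t)-e^{\im t\Delta}\varphi\|_{H^1}\to0$ as $t\to+\infty$ for some
$\varphi\in H^1$. In particular $\|\eta(t)\|_{L^2}$ converges and
$\|\eta(t)\|_{L^4}\to0$.
\end{lemma}

\begin{proof}
By \eqref{X1}, $f=V\eta+F$ is in $L^2((t_0,\infty),L^{2,4}\cap W^{1,6/5})$. We first
show that $\eta\in L^4L^4(t_0,\infty)$, following \cite{CKSTT} and keeping track
of $f$.

For $\nu>0$ let $a=(\nu^2+|x|^2)^{1/2}$. Then $|\nabla a|\le1$, $D^2a\ge0$ and
$0\le\Delta a\le3/|x|$. Moreover $-\Delta^2a=15\nu^{-3}\ip{x/\nu}^{-7}$ is a fixed
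positive multiple of an approximate identity. The densities $n=|\eta|^2$ and
$p=\Im(\bar\eta\nabla\eta)$ satisfy $\dot n=-2\nabla\cdot p+2\Im(\bar\eta f)$. Put
$\mathcal I(y)=\mathcal I_{a(\cdot-y)}$ and $\mathcal M=\int n(y)\mathcal I(y)\,dy$.
Both are bounded uniformly in $t$, $y$ and $\nu$, and
\[
\dot{\mathcal M}=\int n(y)\dot{\mathcal I}(y)\,dy
-\iint p(y)\cdot D^2a(x-y)p(x)\,dx\,dy
+2\int\Im(\bar\eta f)(y)\,\mathcal I(y)\,dy .
\]
Insert \eqref{mor} in the first term. For the nonnegative matrix $B=D^2a(x-y)$,
\[
2|p(y)\cdot Bp(x)|\le n(y)\,\nabla\bar\eta(x)\cdot B\nabla\eta(x)
+n(x)\,\nabla\bar\eta(y)\cdot B\nabla\eta(y).
\]
As $B$ is symmetric under $x\leftrightarrow y$, the Hessian term of \eqref{mor}
dominates the double integral. The quartic term is nonnegative. By Hardy's
inequality, $\sup_x\int n(y)|x-y|^{-1}dy\lesssim\|\eta\|_{H^1}^2$. So the terms
containing $f$ are bounded by
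$C\int|f|(|\eta|+|\nabla\eta|)\,dx\le C\|f\|_{L^{2,4}}X$. Consequently
\[
\dot{\mathcal M}\ge\frac14\iint(-\Delta^2a)(x-y)\,n(x)n(y)\,dx\,dy
-C\|f\|_{L^{2,4}}X ,
\]
with $C$ independent of $\nu$. Integrating in time, letting $\nu\to0$ and using
Fatou's lemma, we obtain $\eta\in L^4L^4(t_0,\infty)$. Since $\eta$ is bounded in
$L^4$, also $\eta\in L^8L^4(t_0,\infty)$.

The free Strichartz estimates on $I=[T,T']$ give
\[
\|\eta\|_{L^{8/3}W^{1,4}(I)}\lesssim\|\eta(T)\|_{H^1}
+\|\eta\|_{L^8L^4(I)}^2\|\eta\|_{L^{8/3}W^{1,4}(I)}+\|f\|_{L^2W^{1,6/5}(I)} .
\]
For large $T$ the middle term can be absorbed, uniformly in $T'$. Hence
$\eta\in L^{8/3}W^{1,4}(T,\infty)$ and $|\eta|^2\eta\in L^{8/5}W^{1,4/3}(T,\infty)$.
By Duhamel's formula and the dual Strichartz estimates,
$e^{-\im t\Delta}\eta(t)$ is Cauchy in $H^1$ as $t\to+\infty$. The last assertion
follows because $\|e^{\im t\Delta}\varphi\|_{L^4}\to0$ for $\varphi\in H^1$.
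\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:model}, \eqref{F1} and \eqref{F2}, Lemma \ref{lem:scat}
applies to $\eta=\xi-\Phi(z)$. In particular $\ip{\Phi(z),\eta}\to0$. With
$s=|z(t)|^2$, the conserved mass is
\[
\mathbb M=\Big(s+\tfrac12s^3\|q_s\|_{L^2}^2\Big)+\ip{\Phi(z),\eta}
+\tfrac12\|\eta\|_{L^2}^2 .
\]
So the expression in parentheses converges as $t\to+\infty$. For small $\delta$ it
is a strictly increasing function of $s\in[0,\delta^2]$. Hence $|z(t)|$ has a limit
$\rho$. Then $Z(t)\to|\zeta(\rho)|$, and $Z\in L^2(t_0,\infty)$ forces
$\zeta(\rho)=0$.

In case (a) we have $\zeta(\rho)=\rho^3$ and $\eta=\xi$, so the solution scatters.
The bound \eqref{quant} is Proposition \ref{prop:model} combined with \eqref{X1}.

In case (b) put $Q=\Phi(\rho)$. Either $\rho=0$ and $Q=0$, or $\gamma_{\rho^2}=0$. In
the latter case \eqref{prof} and \eqref{ImG} show that
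$e^{-\im\omega_{\rho^2}t}(Q,\rho)$ solves \eqref{xi}--\eqref{z}. Writing
$z=e^{\im\vartheta}|z|$, we have
$\|\Phi(z)-e^{\im\vartheta}Q\|_{H^1}=\|\Phi(|z|)-\Phi(\rho)\|_{H^1}\to0$, which gives
the conclusion. The choice of $R$ and $\delta$ involved $G$ only through
$\|G\|_{L^{2,4}}$ and the bounds of Proposition \ref{prop:prof}. This proves the
stated uniformity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The pair $(\bar\xi(-t),\bar z(-t))$ solves the system with coupling $\bar G$, which
falls under the same case as $G$. Take $\delta$ admissible for both couplings and
such that $\kappa\delta^4\le1$, where $\kappa=\|(-\Delta)^{-1/2}G\|_{L^2}^2$.

Under (i), $|z|^2\le\mathbb M\le\delta^2$ at all times. Next,
\[
\mathbb E\ge\tfrac12\|\nabla\xi\|_{L^2}^2+|z|^2-\sqrt\kappa\,|z|^3\|\nabla\xi\|_{L^2}
\ge|z|^2-\tfrac\kappa2|z|^6 ,
\]
and the right side is at least $\delta^2/2$ when $|z|=\delta$. So along a solution
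with $\mathbb E<\delta^2/2$ the function $|z(t)|-\delta$ never vanishes. This proves
(ii) and the assertion after it.

Finally let $G\ne0$ and take $\rho>\delta$ large. The continuous function
$\tau\mapsto\mathbb E(-\tau G,\rho)$ equals $\rho^2$ at $\tau=0$. It is negative at
$\tau=1$, because of the term $-\rho^3\|G\|_{L^2}^2$. It therefore takes every value
in $(0,\delta^2/2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NLS}]
By Proposition \ref{prop:NLS} and \eqref{F3}, Lemma \ref{lem:scat} applies to
$\eta=u-\phi(\bz)$. It remains to identify the limit of $\phi(\bz)$, which is done as
in the small energy case \cite{CM15,CM22}.

By \eqref{F3}, $\dot\bz$ is bounded. For $\bm\in\Rm$ the function $\bz^\bm$ is thus
Lipschitz and square integrable, so it tends to $0$. If $j<k$ and $l$ is a large
integer, then $\bn=\be_j+l(\be_k-\be_j)$ belongs to $\mathbf R$. Some $\bm\in\Rm$ has
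$|m_i|\le|n_i|$ for all $i$, whence $|z_j|^{l-1}|z_k|^l\le|\bz^\bm|$. Therefore
\begin{equation}\label{prod}
z_j(t)z_k(t)\to0\quad\text{for }j\ne k .
\end{equation}

Conservation of $\|u\|_{L^2}$ and Lemma \ref{lem:scat} show that
$\|\phi(\bz(t))\|_{L^2}$ converges. If the limit is $0$, then $\bz\to0$ and we take
$\rho=0$. Otherwise there is $c>0$ such that, for large $T$, the closed sets
$\{t\ge T:|z_j(t)|\ge c\}$, $1\le j\le N$, cover $[T,\infty)$. By \eqref{prod} they
are disjoint for large $T$, so one of them is the whole half-line. For that $j$ we
have $z_k\to0$ whenever $k\ne j$. Writing $z_j=e^{\im\vartheta}|z_j|$, we get
\[
\|\phi(\bz)-e^{\im\vartheta}Q_{j,|z_j|}\|_{H^1}\to0 .
\]
The function $\rho\mapsto\|Q_{j,\rho}\|_{L^2}^2$ has derivative $2\rho+O(\rho^3)$, so
it is strictly increasing for small $\rho\ge0$. Hence $|z_j(t)|$ converges to some
$\rho$, and the asymptotic formula follows. If $\|u(0)\|_{L^2}\le\delta$, then
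\eqref{smallu} holds by conservation of mass.
\end{proof}

\end{document}
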